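\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A geometric proof of a product formula for flow polytopes]{A geometric proof of the product formula for volumes of flow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'esz\'aros found a family of flow polytopes $\cP_{m,n}$, extending the Chan-Robbins-Yuen polytope, with normalized volumes
$$\prod_{i=m+1}^{m+n-2}\frac{1}{2i+1}\binom{m+n+i}{2i}.$$
We give a short proof of this formula that uses no triangulation, no Kostant partition function and no constant term. We divide the space of edge weights of a graph into layers, according to the number of vertices with positive net flow. The divergence theorem shows that the ratio of the volumes of two consecutive layers is a ratio of edge counts, and the product telescopes. The same argument gives the Narayana refinement and the volumes attached to the Morris identity.
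\end{abstract}

\maketitle

\section{Introduction}
\label{sec:in}

In this paper we prove an identity between volumes of polytopes attached to the cuts of a graph. From it we read off the volumes of a family of flow polytopes that contains the Chan-Robbins-Yuen polytope. The only tools are Fubini's theorem and the divergence theorem for a linear vector field on a convex polytope.

Chan, Robbins and Yuen \cite{cry} conjectured that a certain face $CRY_{n+1}$ of the Birkhoff polytope has normalized volume $\prod_{i=1}^{n-1}C_i$, where $C_i=\frac{1}{i+1}\binom{2i}{i}$. Zeilberger \cite{z} deduced this from the Morris constant term identity \cite{wm}. M\'esz\'aros \cite{mes} then introduced the flow polytopes $\cP_{m,n}$, $m\geq 0$, $n\geq 2$, of which $\cP_{0,n}$ is $CRY_{n+1}$ up to taking a pyramid. Her main theorem is that
\begin{equation}\label{eq:main}
\vol(\cP_{m,n})=\prod_{i=m+1}^{m+n-2}\frac{1}{2i+1}\binom{m+n+i}{2i}.
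\end{equation}
Her proof encodes a triangulation by triangular arrays, whose number is supplied by \cite{z}, and hence by the Morris identity.

The earlier proofs that we know all have two stages. In the first, the volume is converted into a number of integer flows or a constant term, by a subdivision or by residues. In the second, this number is evaluated. Baldoni and Vergne \cite{bv1} and Morales and Shi \cite{ms} do so by recurrences of the kind found by Aomoto \cite{ao} for the Selberg integral. Recently Shyntas \cite{sh} proved the decisive recurrence in the case $m=0$ by a double count of marked integer flows, and also by a bijection. The double count sorts the edges by the status of their two endpoints and cancels the resulting families against each other.

Our proof omits the first stage and needs no such cancellation. To each cut $(S,\bar S)$ of a graph we attach a polytope, of normalized volume $w(S)$, and we show that
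\begin{equation}\label{eq:bal}
\sum_{|S|=k}\eps(\bar S)\,w(S)=\sum_{|T|=k+1}\eps(T)\,w(T),
\end{equation}
where $\eps(U)$ is the number of edges inside $U$. The reason is that the two sides are the same flux, through the walls between the cuts of size $k$ and those of size $k+1$. For the graph of $\cP_{m,n}$ the edge counts depend only on $k$. Multiplying the identities \eqref{eq:bal} over $k$ then produces one factor of \eqref{eq:main}, and induction does the rest.

Several ingredients are due to others. The recurrence to which \eqref{eq:bal} specializes is Aomoto's, in the form given by Morales and Shi \cite{ms}; for $m=0$ it is the one proved by Shyntas \cite{sh}. The plan of comparing the two ends of such a recurrence is that of \cite{ao,bv1,ms}. The graphs $G_S$ below are essentially those of \cite[Section 5]{mes} and \cite{ms}. Our argument was suggested by Aomoto's integration by parts, which takes place in the variables of the Selberg integral. What we believe to be new is the identity \eqref{eq:bal} for general graphs, with its proof on the polytopes themselves. Unlike \cite{sh}, we do not obtain a bijection.

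The paper is organized as follows. Section \ref{sec:back} contains the definitions and writes the volume of a flow polytope as an integral over edge weights. In Section \ref{sec:cuts} we prove \eqref{eq:bal}, and in Section \ref{sec:m} we deduce \eqref{eq:main}. The two remaining sections are not needed for \eqref{eq:main}. Section \ref{sec:nar} recovers the Catalan product and its Narayana refinement, and Section \ref{sec:morris} treats three independent edge multiplicities.

\section{Background information}
\label{sec:back}

\subsection{Flow polytopes}
Let $G=([n],E)$, $n\geq2$, be a loopless graph, possibly with multiple edges. Every edge is directed from its smaller to its larger endpoint. The vertices $2,\ldots,n-1$ are called \textbf{inner}. The graph $\tilde G$ is obtained by adding a source $s$, a sink $t$, and edges $(s,v)$ and $(v,t)$ for all $v\in[n]$.

A \textbf{flow} on $\tilde G$ is a nonnegative function $f$ on its edges such that inflow equals outflow at each $v\in[n]$. Its \textbf{size} is $\sum_v f(s,v)$. The flows of size one form the \textbf{flow polytope} $\F_{\tilde G}$. The \textbf{normalized volume} of a $d$-dimensional polytope is $d!$ times its volume relative to the integer lattice of its affine span. We abbreviate
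$$V(G)=\vol(\F_{\tilde G}).$$

\subsection{Volumes as integrals}
Write $\lambda$ for Lebesgue measure. If $C\subset\R^d$ is a polyhedral cone and $\ell$ is a linear form that is positive on $C\setminus\{0\}$, then
\begin{equation}\label{eq:cone}
\int_C \exp(-\ell)\,d\lambda=\int_0^\infty \exp(-r)\,\lambda\big(C\cap\{\ell\leq r\}\big)\,dr=d!\,\lambda\big(C\cap\{\ell\leq1\}\big).
\end{equation}

For $x\in\R^E$ define the \textbf{net flow} at $v$, and the function $h$, by
$$z_v(x)=\sum_{e\text{ leaves }v}x_e-\sum_{e\text{ enters }v}x_e,\qquad h(x)=\sum_{v\in[n]}\max(0,z_v(x)).$$
For $x\geq0$ we always have $z_1\geq0\geq z_n$. Hence
\begin{equation}\label{eq:h}
h=z_1+\sum_{v\text{ inner}}\max(0,z_v)\quad\text{on }\R^E_{\geq0}.
\end{equation}

\begin{lemma}\label{lem:int}
For every graph $G$,
$$V(G)=\int_{\R^E_{\geq0}}\exp(-h(x))\,dx.$$
\end{lemma}

\begin{proof}
A flow $f$ is determined by its restriction $x$ to $E$ and the numbers $y_v=f(s,v)$, because $f(v,t)=y_v-z_v(x)$. These are lattice coordinates. In them the cone of all flows is given by $x\geq0$ and $y_v\geq\max(0,z_v(x))$. The flows of size at most one form a pyramid of lattice height one over $\F_{\tilde G}$, which has the same normalized volume as its base. By \eqref{eq:cone}, $V(G)$ is therefore the integral of $\exp(-\sum_v y_v)$ over the cone. Now integrate out each $y_v$.
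\end{proof}

\begin{corollary}\label{cor:del}
Deleting an edge $(1,n)$ or an isolated vertex does not change $V(G)$.
\end{corollary}

\begin{proof}
By \eqref{eq:h}, an edge $e=(1,n)$ contributes the factor $\int_0^\infty\exp(-x_e)\,dx_e=1$. An isolated vertex contributes nothing to $h$.
\end{proof}

\section{Volumes of flow polytopes and cuts}
\label{sec:cuts}

In this section we divide the orthant $\R^E_{\geq0}$ according to the signs of the net flows, and we compare neighboring pieces. Throughout, $G$ is any graph that has at least one edge $(1,v)$ and at least one edge $(v,n)$ for each inner vertex $v$.

A \textbf{cut} is a set $S\subset[n]$ with $1\in S$ and $n\notin S$. Put $\bar S=[n]\setminus S$. The \textbf{chamber} of $S$ is the cone
$$D_S=\{x\in\R^E_{\geq0}\mid z_v(x)\geq0\text{ for }v\in S,\ \ z_v(x)\leq0\text{ for }v\in\bar S\}.$$
On $D_S$ the function $h$ agrees with the linear form $h_S=\sum_{v\in S}z_v$. This form is the net flow from $S$ to $\bar S$, so it involves only the edges between $S$ and $\bar S$. Let
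$$P_S=D_S\cap\{h_S\leq1\}.$$
This is a polytope, since $x_e\leq z_1+\cdots+z_i\leq h$ for $x\geq0$ and any edge $e$ leaving $i$. It has full dimension, since large weights on the edges $(v,n)$ or $(1,v)$ give each inner $z_v$ whichever sign we wish. By \eqref{eq:cone}, its normalized volume is
$$w(S)=|E|!\,\lambda(P_S)=\int_{D_S}\exp(-h_S(x))\,dx.$$

Let $G_S$ be obtained from $G$ by deleting one edge $(v,n)$ for each inner $v\in S$, and one edge $(1,v)$ for each inner $v\in\bar S$.

\begin{lemma}\label{lem:piece}
For every cut $S$ we have $w(S)=V(G_S)$.
\end{lemma}

\begin{proof}
Let $x'$ be the restriction of $x$ to $G_S$, and let $z'_v$ be its net flows. For inner $v$, write the weight of the edge deleted at $v$ as $y_v-z'_v$ if $v\in S$, and as $y_v$ if $v\in\bar S$. The change of variables $x\mapsto(x',y)$ is unimodular. We have $z_v=y_v$ in the first case and $z_v=z'_v-y_v$ in the second. Thus $D_S$ is given by $x'\geq0$ and $y_v\geq\max(0,z'_v)$, and
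$$h_S=z'_1+\sum_{v\text{ inner}}y_v.$$
Integrating out each $y_v$ leaves $\exp(-h(x'))$, by \eqref{eq:h} for $G_S$. Lemma \ref{lem:int} finishes the proof.
\end{proof}

For $U\subset[n]$, let $\eps(U)$ be the number of edges with both endpoints in $U$. The next theorem is the heart of the paper.

\begin{theorem}\label{thm:bal}
For $1\leq k\leq n-2$,
$$\sum_{|S|=k}\eps(\bar S)\,w(S)=\sum_{|T|=k+1}\eps(T)\,w(T),$$
where $S$ and $T$ range over cuts.
\end{theorem}

\begin{proof}
Let $x|_U$ agree with $x$ on the edges inside $U$ and vanish on the other edges. The vector field $x\mapsto x|_U$ has divergence $\eps(U)$. By the divergence theorem, its flux out of $P_S$ is $\eps(U)\lambda(P_S)$.

Each facet of $P_S$ lies in a hyperplane $x_e=0$, or $h_S=1$, or $z_v=0$ with $v$ inner. The hyperplanes of the last kind are distinct, since an edge $(1,v)$ occurs in the net flow of no inner vertex but $v$. Take $U=S$ or $U=\bar S$. Then the field is tangent to every $x_e=0$, to $h_S=1$, and to $z_v=0$ for $v\notin U$. So all of its flux passes through the faces $P_S\cap\{z_v=0\}$, with $v$ an inner vertex in $U$.

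After division by $|E|!$, the left side of the theorem is therefore a sum of fluxes indexed by the pairs $(S,v)$ with $v\in\bar S$ inner. The right side is a sum of fluxes indexed by the pairs $(T,v)$ with $v\in T$ inner. Match the pairs by $T=S\cup\{v\}$. Since $h_T=h_S+z_v$, matched pairs refer to the same wall
$$W=P_S\cap\{z_v=0\}=P_T\cap\{z_v=0\}.$$
The gradient of $z_v$ points out of $P_S$ and into $P_T$. With $\sigma$ denoting surface measure, the two fluxes are
$$\int_W \frac{z_v(x|_{\bar S})}{\|\nabla z_v\|}\,d\sigma\qquad\text{and}\qquad-\int_W \frac{z_v(x|_T)}{\|\nabla z_v\|}\,d\sigma.$$
Every edge at $v$ lies inside exactly one of $\bar S$ and $T$. Hence
$$z_v(x|_{\bar S})+z_v(x|_T)=z_v(x)=0\quad\text{on }W,$$
and the two fluxes are equal.
\end{proof}

\section{Polytopes with volume $\prod_{i=m+1}^{m+n-2}\frac{1}{2i+1}\binom{m+n+i}{2i}$}
\label{sec:m}

In this section we prove \eqref{eq:main}. For $m\geq0$ and $n\geq2$, let $G_{m,n}$ be the complete graph on $[n]$ in which each edge at vertex $1$ has multiplicity $m+1$. Put
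$$\cP_{m,n}=\F_{\tilde G_{m,n}},\qquad V_{m,n}=V(G_{m,n}).$$
Here $n$ is the number of vertices. The arXiv version of \cite{mes} describes $G_{m,n}$ as having $n+1$ vertices, but the product printed there belongs to the graph with $n$ vertices. The journal version has $n+1$ in place of $n$ in the product. The family of polytopes is the same in either indexing.

\begin{theorem}[{M\'esz\'aros \cite[Theorem 8]{mes}}]\label{thm:main}
For all $m\geq0$ and $n\geq2$,
$$V_{m,n}=\prod_{i=m+1}^{m+n-2}\frac{1}{2i+1}\binom{m+n+i}{2i}.$$
\end{theorem}

\begin{proof}
Take $G=G_{m,n}$ with $n\geq3$. Let $u_k=\sum_{|S|=k}w(S)$ be the volume of the $k$th \textbf{layer}, $1\leq k\leq n-1$. For cuts with $|S|=k$ and $|T|=k+1$,
$$\eps(\bar S)=\binom{n-k}{2},\qquad \eps(T)=k(m+1)+\binom k2=\frac{k(2m+k+1)}{2}.$$
Theorem \ref{thm:bal} gives
\begin{equation}\label{eq:rec}
u_k=\frac{k(2m+k+1)}{(n-k)(n-k-1)}\,u_{k+1},\qquad 1\leq k\leq n-2.
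\end{equation}

The first and the last layer each consist of one chamber. For $S=[n-1]$, the graph $G_S$ is $G_{m,n-1}$ together with the vertex $n$ and $m+1$ edges $(1,n)$. For $S=\{1\}$ and $m\geq1$, it is $G_{m-1,n}$ with one more edge $(1,n)$. By Lemma \ref{lem:piece} and Corollary \ref{cor:del},
\begin{equation}\label{eq:ends}
u_{n-1}=V_{m,n-1},\qquad\text{and}\qquad u_1=V_{m-1,n}\ \text{ if }m\geq1.
\end{equation}
Multiplying the equations \eqref{eq:rec}, we get for $m\geq1$
$$V_{m-1,n}=\frac{(2m+n-1)!}{(2m+1)!\,(n-1)!}\,V_{m,n-1}=\frac{1}{2m+1}\binom{2m+n-1}{2m}V_{m,n-1}.$$
Replace $m$ by $m+1$. The resulting identity says that $V_{m,n}$ is $V_{m+1,n-1}$ times the factor $i=m+1$ of the claimed product. The other factors form the product claimed for $V_{m+1,n-1}$. Since $V_{m,2}=1$ by Corollary \ref{cor:del}, the theorem follows by induction on $n$.
\end{proof}

As in \cite[Corollary 9]{mes}, the theorem implies an evaluation stated by Kirillov \cite{kir}. The \textbf{Kostant partition function} $K_H(\mathbf a)$ counts the nonnegative integer edge weights on a graph $H$ whose vector of net flows is $\mathbf a$. For this corollary only, we use the formula of Postnikov--Stanley and Baldoni--Vergne \cite{bv2} (see also \cite[Theorem 1]{ms}). It states that
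$$V(G)=K_{\tilde G}\Big(0,d_1,\ldots,d_n,-\sum_v d_v\Big),$$
where $d_v$ is the indegree of $v$ in $G$.

\begin{corollary}\label{cor:kir}
For the complete graph $K_n$, $n\geq 2$, and all $m\geq0$,
$$K_{K_n}\Big(m+1,\ldots,m+n-1,\,-(n-1)m-\binom n2\Big)=\prod_{i=m+1}^{m+n-2}\frac{1}{2i+1}\binom{m+n+i}{2i}.$$
\end{corollary}

\begin{proof}
In $G_{m,n}$ we have $d_1=0$ and $d_v=m+v-1$ for $v\geq2$. So the edges leaving $s$ or $1$ have weight zero. The remaining edges of $\tilde G_{m,n}$ form a complete graph on $\{2,\ldots,n,t\}$.
\end{proof}

\section{Layers with volume $N(n,k)\times\prod_{i=1}^{n-1}C_i$}
\label{sec:nar}

In this section we add up the layers instead of comparing the two extreme ones. This accounts for the Catalan numbers and for the Narayana numbers $N(n,k)=\frac1n\binom nk\binom n{k-1}$.

\begin{theorem}\label{thm:layers}
Let $G=G_{m,n+1}$ with $m\geq0$ and $n\geq2$. For $1\leq k\leq n$,
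$$\sum_{|S|=k}V(G_S)=\frac1n\binom{n}{k-1}\binom{2m+n}{n-k}V_{m,n}.$$
Consequently,
$$V_{m,n+1}=\frac1n\binom{2m+2n}{n-1}V_{m,n}.$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:piece} the left side of the first equation is $u_k$. The right side satisfies \eqref{eq:rec}, with $n+1$ in place of $n$. At $k=n$ it equals $V_{m,n}$, which is $u_n$ by \eqref{eq:ends}. This proves the first equation. The chambers cover the orthant and overlap in sets of measure zero, so Lemma \ref{lem:int} gives $V_{m,n+1}=\sum_k u_k$. The second equation now follows from Vandermonde's convolution.
\end{proof}

\begin{corollary}[Zeilberger \cite{z}, M\'esz\'aros \cite{mes}]\label{cor:cry}
Let $n\geq2$. Then $V(K_n)=\prod_{i=1}^{n-1}C_i$, and for $G=K_{n+1}$ and $1\leq k\leq n$,
$$\sum_{|S|=k}V(G_S)=N(n,k)\times\prod_{i=1}^{n-1}C_i.$$
\end{corollary}

\begin{proof}
Set $m=0$ in Theorem \ref{thm:layers}, and use $V_{0,2}=1$ and $\frac1n\binom{2n}{n-1}=C_n$.
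\end{proof}

The first statement is the volume formula for $CRY_{n+1}$. Indeed, $CRY_{n+1}$ is the polytope of flows of size one on $\tilde K_n$ with an edge $(s,t)$ added, and so it is a pyramid of lattice height one over $\F_{\tilde K_n}$. The second statement is \cite[Theorem 13]{mes}. The graphs used there differ from the graphs $G_S$ only by copies of the edge $(1,n+1)$, which do not affect the volume.

\section{Flow polytopes with three edge multiplicities}
\label{sec:morris}

Theorem \ref{thm:bal} gives a product formula whenever $\eps(S)$ and $\eps(\bar S)$ depend only on $|S|$. Fix an integer $c\geq0$ and put $\gamma=c/2$. Consider the graph on $[r+2]$ with $a$ edges $(1,v)$ and $b$ edges $(v,r+2)$ for each inner $v$, with $c$ edges between any two inner vertices, and with no other edges. Let $M_r(a,b)$ be the value of $V$ on this graph. Corteel, Kim and M\'esz\'aros \cite{ckm} derived the following formula, in an equivalent form, from the Morris identity.

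\begin{theorem}\label{thm:morris}
For all integers $r,a,b\geq0$,
$$M_r(a,b)=\prod_{j=0}^{r-1}\frac{\Gamma(a+b+1+(r-1+j)\gamma)\,\Gamma(1+\gamma)}{\Gamma(a+1+j\gamma)\,\Gamma(b+1+j\gamma)\,\Gamma(1+(j+1)\gamma)}.$$
\end{theorem}

\begin{proof}
Both sides equal $1$ for $r=0$. Let $r\geq1$.

For $b\geq1$, apply Theorem \ref{thm:bal} to the graph with parameters $(a+1,b)$. A cut with $l$ inner vertices spans $l(a+1+(l-1)\gamma)$ edges. The complement of a cut spans $l(b+(l-1)\gamma)$ edges if it has $l$ inner vertices. By Lemma \ref{lem:piece}, the first and last layers have volumes $M_r(a,b)$ and $M_r(a+1,b-1)$. Therefore
$$M_r(a,b)=M_r(a+1,b-1)\prod_{j=0}^{r-1}\frac{a+1+j\gamma}{b+j\gamma}.$$
The claimed product satisfies the same relation, because $\Gamma(x+1)=x\Gamma(x)$.

For $b=0$ the vertex $r+2$ is isolated. Deleting it, and then the $a$ edges $(1,r+1)$, gives $M_r(a,0)=M_{r-1}(a,c)$. The claimed product satisfies this relation too. After one factor $\Gamma(a+1+(r-1)\gamma)\,\Gamma(1+\gamma)$ is cancelled on the left, both sides become
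$$\prod_{j=0}^{r-2}\frac{\Gamma(a+1+(r+j)\gamma)\,\Gamma(1+\gamma)}{\Gamma(a+1+j\gamma)\,\Gamma(1+(j+2)\gamma)\,\Gamma(1+(j+1)\gamma)}.$$
The theorem follows by induction on $r$ and, for fixed $r$, on $b$.
\end{proof}

The type $D$ analogue of the Chan-Robbins-Yuen polytope also has a product formula for its volume, proved by constant terms \cite{kim}. Is there a version of Theorem \ref{thm:bal} for signed graphs that explains it?

\end{document}
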